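\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\n}{\bm n}
\newcommand{\x}{\bm x}
\newcommand{\Hs}{\mathcal H_6}

\begin{document}

\title{Origin of the Icosahedral Precursors of Crystallization near the Spinodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a Landau free energy with conserved dynamics show that
crystallization after a shallow spinodal quench starts from small icosahedral
precursors. We derive their symmetry from the equation of motion in the limit of
weak crystallization. A localized fluctuation is shown to obey a closed equation
on the sphere of critical wave vectors. A nearly isotropic density peak first
saturates to the profile $\sin r/r$ and then loses its isotropy through harmonics
of degree six, at a rate found in closed form. The resulting solution depends on
the initial peak only through its $l=6$ component. The leading nonlinearity drives
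this component up the gradient of the bond-order invariant $w_6$, and we prove that
$w_6$ has no local maximum other than the icosahedron. Around a weak spherical
impurity just above the spinodal the selection is complete: almost every small
perturbation develops twelve neighbors at the vertices of an icosahedron.
\end{abstract}

\maketitle

A liquid quenched below its spinodal orders without crossing a barrier. In the
classical theory of spinodal decomposition (SD), density waves of one wavelength
and of all directions grow exponentially until nonlinear terms stop them
\cite{Cahn}. This linear theory is isotropic, and it does not determine the
symmetry of the first solid to appear.

Simulations show that the first solid is often not the equilibrium crystal.
G\'omez and Vega found that, after a shallow quench, the early density waves turn
into localized precursors made of icosahedrally coordinated particles, on which a
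bcc crystal later nucleates \cite{GV,VG}. Amorphous precursors also occur in
phase-field-crystal models \cite{Toth,Granasy}. The usual explanations, Frank's
packing argument \cite{Frank} and the Alexander--McTague ranking of stars of wave
vectors \cite{AM}, do not follow the dynamics. The closest analytical results
concern stationary states: the lattice droplets of Klein and Leyvraz \cite{KL}, and
the spherical ``onion'' droplets of Barros and Klein \cite{BK}, which are also known
as spots of the Swift--Hohenberg equation \cite{MS}. Barros and Klein saw
icosahedral droplets numerically farther from the spinodal, and regarded them as
model dependent. Separately, the icosahedron is known to be the preferred pattern
once harmonics of degree $l=6$ are assumed to dominate
\cite{Busse,SNR,Matthews,RB}. To our knowledge these works do not explain why a bulk
liquid, with no confining sphere, should select $l=6$. Nor do they prove that the
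dynamics cannot be trapped in some other $l=6$ pattern.

In this work both questions are answered analytically for the model of
Ref.~\cite{GV}. We reduce the dynamics of a localized fluctuation to an equation on
the sphere (Result 1) and use it to follow a precursor from a small peak through the
loss of isotropy (Result 2). We then show that the icosahedron is the only attractor
of the leading angular dynamics (Result 3), and that around an impurity it is
reached with probability one (Result 4).

After rescaling, the free energy of Refs.~\cite{GV,OK} is
\begin{equation}
\Phi=\int\Big\{\tfrac12|\nabla u|^2-\big(1+\tfrac{\epsilon}{2}\big)u^2
-\tfrac{\nu}{3}u^3+\tfrac14u^4+\tfrac12u(-\nabla^2)^{-1}u-Vu\Big\}\,d^3x ,
\end{equation}
and the dynamics is $\partial_tu=\nabla^2\delta\Phi/\delta u$. Here
$\epsilon=2\tau_r$, with $\tau_r$ the reduced quench depth of Ref.~\cite{GV}. We take
$\nu>0$, so that particles are maxima of $u$. The potential $V$ describes an impurity
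and is zero except in Result 4. For a small parameter $\delta$ put
\[
T=\delta^2t,\quad u=\frac{4\delta}{\pi\nu}U,\quad
V=\frac{16\delta^2}{\pi^2\nu}W,\quad \mu=\frac{\epsilon}{\delta^2},\quad
g=\frac{4\delta}{\pi\nu^2}.
\]
The equation of motion becomes
\begin{equation}
\partial_TU=\omega(|\nabla|)U-\frac{4}{\pi\delta}\nabla^2(U^2-gU^3+W),\qquad
\omega(k)=\mu k^2-\frac{(k^2-1)^2}{\delta^2}.\label{pde}
\end{equation}
As $\delta\to0$, fixed $\nu$ corresponds to $g\to0$. Weak crystallization
corresponds to $g=1$, that is, $\delta=\pi\nu^2/4$ and $u=\nu U$.

We write $\langle\cdot\rangle$ for the average over unit vectors $\n$, and describe a
field by its amplitude $b$,
\[
U(\x)=\int_0^\infty dk\,\langle b(k,\n)e^{ik\n\cdot\x}\rangle .
\]
A field made only of critical waves is
$\mathcal U[a]=\langle a(\n)e^{i\n\cdot\x}\rangle$, with
$a(-\n)=\overline{a(\n)}$. A harmonic $a_l$ of degree $l$ gives
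$\mathcal U[a_l]=i^lj_l(r)a_l(\hat\x)$, where $r=|\x|$ and $j_l$ is a spherical
Bessel function. With $\n_1,\n_2,\n_3$ independent and uniformly distributed, define
\begin{align*}
Q(a,a')(\n)&=\mathbb E[\,a(\n_1)a'(\n_2)\mid\n_1+\n_2=\n\,],\\
C(a,a',a'')(\n)&=\mathbb E[\,a(\n_1)a'(\n_2)a''(\n_3)\mid\n_1+\n_2+\n_3=\n\,],
\end{align*}
and $F(a)=Q(a,a)-gC(a,a,a)$. In $Q$ the vector $\n_1$ makes an angle of $60^\circ$
with $\n$. In $C$ the length $|\n_1+\n_2|$ is uniform on $(0,2)$. Below, $*$ is
convolution in time, $K_\mu(T)=e^{\mu T}/\sqrt{\pi T}$, and $K=K_0$. The symbols
$c$ and $c'$ denote positive constants that may change from line to line.

\medskip
\noindent\textbf{Result 1.} \emph{Let $\delta\to0$ with $\mu$ and $g$ convergent. Let
$W$ be a fixed radial Schwartz function with amplitude $\chi/2$ at $k=1$. Let the
initial amplitude be $\varpi(k)a_0(\n)$, where $a_0$ is continuous and $\varpi$ is a
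probability density on $[\frac12,2]$ that concentrates at $k=1$, with
$\int\varpi e^{T\omega}dk\to\theta(T)$ locally uniformly. If $a$ is a continuous
solution on $[0,T_0]$ of
\begin{equation}
a=\theta\,a_0+K_\mu*\big(F(a)+\chi\big),\label{amp}
\end{equation}
then the solution of Eq.~(\ref{pde}) converges to $\mathcal U[a]$, uniformly in
$\x\in\mathbb R^3$ and $T\le T_0$.}
\medskip

To prove this we use the norm $\|U\|=\int(1+1/k)\max_{\n}|b|\,dk$, which bounds
$\sup|U|$. The length of $k_1\n_1+k_2\n_2$ has density $k/(2k_1k_2)$ between
$|k_1-k_2|$ and $k_1+k_2$. A product $UU'$ therefore has amplitude
\begin{equation}
b''(k,\n)=\iint dk_1dk_2\,\frac{k}{2k_1k_2}\,
\mathbb E[\,b(k_1,\n_1)b'(k_2,\n_2)\mid k_1\n_1+k_2\n_2=k\n\,],\label{prod}
\end{equation}
where $k_1,k_2,k$ must form a triangle. It follows that
\begin{equation}
\|UU'\|\le\|U\|\,\|U'\|,\qquad |b''(k,\n)|\le\tfrac k2\|U\|\,\|U'\|.\label{alg}
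\end{equation}
If $N[U]$ is the amplitude of $U^2-gU^3+W$, Eq.~(\ref{pde}) reads
\begin{equation}
b=e^{T\omega}\varpi a_0+\mathcal K_\delta*N[U],\qquad
\mathcal K_\delta(k,T)=\frac{4k^2}{\pi\delta}e^{T\omega(k)}.\label{duh}
\end{equation}
On the shell $\frac12\le k\le2$, substitute $k^2-1=\delta y$. This shows that
$\int\mathcal K_\delta\,dk$ is at most $cT^{-1/2}$ and tends to $2K_\mu(T)$. The part
with $|k-1|>d$ contributes at most $cT^{-1/2}e^{-c'd^2T/\delta^2}$. Off the shell,
$\mathcal K_\delta\le cT^{-1/2}e^{-c'T/\delta^2}$. We use the second bound in
(\ref{alg}) on the shell and the first one off it. The last term of (\ref{duh}) is
then Lipschitz on bounded sets, with kernel $cT^{-1/2}$, uniformly in $\delta$.

Define $\tilde U$ by replacing $N[U]$ in (\ref{duh}) with $(F(a)+\chi)/2$ on the shell
and with zero off it. Its amplitude $\tilde b$ is a superposition of members of the
compact set formed by $a_0$ and the functions $F(a(T))+\chi$. The weights are
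positive, have bounded total mass and concentrate at $k=1$. By Eq.~(\ref{amp}),
$\int\tilde b\,dk\to a$. Hence $\tilde U\to\mathcal U[a]$ locally uniformly. The
convergence is uniform because $\mathcal U[\cdot]$ decays at infinity uniformly on a
compact set.

The expectation in (\ref{prod}) is an average over one dihedral angle, of vectors
that depend continuously on $k,k_1,k_2$. As these tend to 1 the integrand tends to
$Q/2$. Applying (\ref{prod}) twice, the cubic term is $k/(4k_1k_2k_3)$ times an
integral, over the intermediate length, of an average over two angles. It tends to
$C/2$ by dominated convergence. Both limits are uniform on the compact set, and
wave numbers away from 1 contribute negligibly by (\ref{alg}). Thus
$N[\tilde U]\to(F(a)+\chi)/2$ as $\delta\to0$ and $k\to1$, uniformly in $\n$ and $T$.
By the kernel bounds, $\tilde U$ solves (\ref{duh}) up to a residual of vanishing
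norm. The singular Gronwall inequality \cite{Henry} gives existence up to $T_0$ and
$\|U-\tilde U\|\to0$, which proves Result 1.

The mean profile around a peak of an isotropic Gaussian wave field is proportional to
its correlation function. In the early stage of a shallow quench this is
$j_0(r)=\sin r/r$, which corresponds to a constant $a=A$. For a constant,
$F(A)=A^2-gA^3$. The derivative $\Lambda$ of $F$ at $A$ commutes with rotations. On
harmonics of degree $l$, the addition theorem and
$\frac12\int_0^2P_l(1-y^2/2)\,dy=1/(2l+1)$ give
\begin{equation}
\Lambda_l(A)=2A\,P_l(\tfrac12)-\frac{3gA^2}{2l+1}.\label{Lam}
\end{equation}
Writing $\gamma_l$ for its value at $A=g=1$, we have
\[
\begin{array}{c|rrrrrrrrr}
l&0&1&2&3&4&5&6&7&8\\\hline
2P_l(\frac12)&2&1&-0.250&-0.875&-0.578&0.180&0.646&0.446&-0.147\\
\gamma_l&-1&0&-0.850&-1.304&-0.911&-0.093&0.416&0.246&-0.324
\end{array}
\]
For $l\ge9$ we use $\sqrt{\sin\vartheta}\,|P_l(\cos\vartheta)|<\sqrt{2/\pi}\,z$, where
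$z=(l+\frac12)^{-1/2}\le0.3245$ \cite{DLMF}. It gives $2P_l(\frac12)<0.557$. For $g=1$
and $0<A\le1$ it also gives $\Lambda_l\le1.715\,zA-1.5\,(zA)^2<0.4$. Together with the
table, this shows that in the same range
\begin{equation}
\Lambda_l(A)<0.4\quad(l\ne6),\qquad
0<\Lambda_6(A)\le\gamma\equiv\gamma_6=\frac{331}{512}-\frac3{13}=0.4157\ldots
\label{gap}
\end{equation}
The ratio $\Lambda_l/A$ is linear in $gA$. Comparing its values at $gA=0$ and $gA=1$,
we find that $\Lambda_6$ exceeds every other $\Lambda_l$ with $l\ge2$, by a margin
independent of $l$, whenever $A>0$ and $gA\le1$. The number six thus comes from the
$60^\circ$ angle of a resonant triad.

To turn these coefficients into growth rates we need a comparison principle. For
constant real $\Lambda$, the equation $x=x_0+K*(\Lambda x+y)$ is solved by
$x=x_0E_\Lambda+\Gamma_\Lambda*y$, where
\[
E_\Lambda=e^{\Lambda^2T}\operatorname{erfc}(-\Lambda\sqrt T),\qquad
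\Gamma_\Lambda=K+\Lambda E_\Lambda .
\]
The Laplace transform of $\Gamma_\Lambda$ is $1/(\sqrt\zeta-\Lambda)$. Both functions
are positive, since $\operatorname{erfc}z<e^{-z^2}/(z\sqrt\pi)$ for $z>0$. For a
bounded function $\Lambda(T)$, expand the solution about a constant below
$\inf\Lambda$. All kernels in the series are positive. So for $x_0,y\ge0$ the solution
is nonnegative and increases with $\Lambda(\cdot)$, and in general
$|x|\le|x_0|E_{\bar\Lambda}+\Gamma_{\bar\Lambda}*|y|$ for any constant
$\bar\Lambda\ge\sup\Lambda$.

The linear gain of degree $l$ around an isotropic peak with $\theta=e^{\mu T}$ solves
$G_l=e^{\mu T}+K_\mu*(\Lambda_lG_l)$. The factor $e^{\mu T}$ can be divided out.
Hence $G_6$ is the largest gain with $l\ge2$ at all times, for any $\mu$, as long as
$A>0$ and $gA\le1$. This includes the case of fixed $\nu$. For weak crystallization
the statement can be made fully nonlinear. Let $\Hs$ be the 13-dimensional space of
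real harmonics of degree six, with $|f|^2=\langle f^2\rangle$, and let $\Pi_l$ be the
projector on degree $l$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $g=1$, $W=0$ and $\epsilon>0$, and let $\varpi$
be any probability density on the band of unstable wave numbers. Take
$a_0=h+\eta\phi$, with $0<h\le1$, $\phi$ in the Sobolev space $H^2(S^2)$, and
$\phi_6=\Pi_6\phi\ne0$. Put $Y=-\rho\phi_6$, with $\rho>0$ small and fixed. There are
times $T_\eta\to\infty$ such that, for every $s\le0$,
\[
\lim_{\eta\to0}\ \limsup_{\nu\to0,\ \epsilon/\nu^4\to0}\
\sup_{\x}\big|U(\x,T_\eta+s)-U^Y(\x,s)\big|=0 .
\]
The limit $U^Y$ depends on the initial data only through $Y$, and
\begin{equation}
U^Y=j_0(r)+e^{\gamma^2s}j_6(r)Y(\hat\x)+O(e^{2\gamma^2s}).\label{univ}
\end{equation}}

In the original variables, a peak of any height up to $\nu$ first reaches
$u=\nu\sin r/r$. It then loses its isotropy through $l=6$, at the rate
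$\pi^2\gamma^2\nu^4/16\simeq0.1066\,\nu^4$.

On the unstable band $0\le\omega\le\mu k^2$, and $\mu\to0$, so $\theta=1$. By Result 1
it is enough to study $a=a_0+K*F(a)$. In the following, $\|\cdot\|$ is the $H^2$ norm.
Generators of rotations act on $Q$ and $C$ by the Leibniz rule, and each $\n_i$ is
uniform when $\n$ is. H\"older's and Sobolev's inequalities then show that $Q$ and $C$
are bounded on $H^2$.

For $\eta=0$ the solution is a function $A(T)$. It satisfies $A=h+K*[(A-A^2)A]$ and
$1-A=1-h-K*[A^2(1-A)]$. Comparison gives $0\le A\le1$, hence $A\ge h$, and then
$1-A\le(1-h)E_{-h^2}\to0$.

Next let $G=G_6$ be the gain along $A(T)$, and fix $\beta=0.41$. Then
$0.4<\beta<\gamma$ and $2\beta^2>\gamma^2$. We claim that
\begin{equation}
G(S)\le c\,e^{-\beta^2(T-S)}G(T)\qquad(0\le S\le T).\label{gain}
\end{equation}
For $T\ge S$ write $G(T)=H(T)+\int_S^TK(T-S')\Lambda_6G\,dS'$. The memory term $H$ is
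positive and nonincreasing, with $H(S)=G(S)$. By (\ref{gap}),
$G(T)\le2e^{\gamma^2(T-S)}G(S)$. Now let $S$ be so large that $\Lambda_6\ge\beta$ on
$[S-1,\infty)$. The upper bound just obtained gives $G\ge cG(S)$ on $[S-1,S]$, and
therefore $H\ge cG(S)$ on $[S,S+1]$. Comparison gives
$G\ge H+\beta\Gamma_\beta*H$, with the convolution starting at $S$. Since
$\Gamma_\beta\ge\beta e^{\beta^2T}$, this is (\ref{gain}). Bounded $S$ is covered by
adjusting $c$, because $G$ is continuous and $G\ge1$. For $l\ne6$, on the other hand,
$0\le G_l\le2e^{0.16T}$, so $G_l/G\to0$ uniformly in $l$.

The nonlinear terms are controlled by a bootstrap of the type used by Guo and Strauss
\cite{GS}. Put $v=a-A$, so that $v=\eta\phi+K*(\Lambda v+R(v))$, with
$\|R(v)\|\le c\|v\|^2$ for $\|v\|\le1$. Applying comparison to each harmonic
coefficient, and then Minkowski's inequality, gives
\[
\Big\|v-\eta\sum_lG_l\Pi_l\phi\Big\|\le c\,\Gamma_\gamma*\|v\|^2 .
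\]
By (\ref{gain}) and $2\beta^2>\gamma^2$ we have $\Gamma_\gamma*G^2\le cG^2$. Let
$T_\eta$ be the first time at which $\eta G=\rho$. For small $\rho$, a continuity
argument shows that up to $T_\eta$ the solution exists, $\|v\|\le c\eta G$, and the
left-hand side above is at most $c(\eta G)^2$.

Consequently $v(T_\eta+s)$ and $\eta G(T_\eta+s)$ are bounded by
$c\rho e^{\beta^2s}$ for $s\le0$. They are equicontinuous, being convolutions with
$K$. Since $H^2$ embeds compactly in the continuous functions, they have subsequential
limits $v_\infty$ and $x$ as $\eta\to0$. With convolutions now starting at $-\infty$,
and with $A=1$, these limits satisfy
\begin{equation}
v_\infty=K*(\Lambda v_\infty+R(v_\infty)),\quad
v_\infty=x\phi_6+O(e^{2\beta^2s}),\quad x=\gamma K*x,\quad x(0)=\rho.\label{anc}
\end{equation}
Because $K*K=1$, an exponentially decaying solution of $y=\gamma_lK*y$ obeys
$y'=\gamma_l^2y$. Substituting back shows that it vanishes unless $\gamma_l>0$. Hence
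$x=\rho e^{\gamma^2s}$, and no nonzero solution of the linear equation is
$O(e^{2\beta^2s})$. Two solutions of (\ref{anc}) therefore differ by
$\Gamma_\Lambda*[R(v_\infty)-R(v'_\infty)]$. In the norm
$\sup_{s\le0}e^{-2\beta^2s}\|\cdot\|$ this is at most $c\rho$ times their difference,
so they coincide. The unique solution is
\begin{equation}
v_\infty=\sum_{j\ge1}e^{j\gamma^2s}v_j,\qquad v_1=-Y,\qquad
(\sqrt j\,\gamma-\Lambda)v_j=R_j\quad(j\ge2),\label{ser}
\end{equation}
where $R_j$ is the coefficient of $e^{j\gamma^2s}$ in $R(v_\infty)$. The inverses have
norm at most $1/[(\sqrt2-1)\gamma]$ and $R$ is a bounded polynomial map, so the series
converges for small $Y$ by the method of majorants. Setting
$U^Y=\mathcal U[1+v_\infty]$ proves Result 2.

The second term of (\ref{ser}) decides which $l=6$ pattern is favored. By
(\ref{prod}), $\mathcal U[F(a)]$ is obtained from $U^2-gU^3$ by replacing each term
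$\psi(r)Y_l(\hat\x)$ with $(4/\pi)j_l(r)Y_l\int_0^\infty\psi j_lr^2dr$. For
$U=Aj_0+j_6f$ with $f\in\Hs$ and $g=1$, the quadratic term of degree six is thus
$\kappa_A\,j_6\,\Pi_6f^2$, where
\[
\kappa_A=I_3-3AI_4,\qquad I_3=\frac4\pi\int_0^\infty j_6^3r^2dr,\qquad
I_4=\frac4\pi\int_0^\infty j_0j_6^3r^2dr .
\]
Put $p(y)=P_6(1-y^2/2)$. The standard integral representations of $j_6$ and $j_6^2$
give
\begin{gather*}
rj_6^2=\tfrac12\int_0^2p(y)\sin yr\,dy,\qquad
rj_6=-\sin r+\int_0^1P_6'(y)\sin yr\,dy,\\
rj_0j_6=-\tfrac12\int_0^2P_6(y-1)\sin yr\,dy .
\end{gather*}
Inverting the sine transforms, we obtain
\[
I_3=-p(1)+\int_0^1P_6'\,p\,dy=\frac{36713}{65536},\qquad
I_4=-\frac12\int_0^2p(y)P_6(y-1)\,dy=\frac{1721}{46189}.
\]
Hence $\kappa_A\ge\kappa_1=0.448\ldots$ for $A\le1$. Let $j_6(r)f(\hat\x,s)$ be the
part of $U^Y$ of degree six. With $X=e^{\gamma^2s}Y$, Eq.~(\ref{ser}) gives
$f=X+\kappa_1\Pi_6X^2/[(\sqrt2-1)\gamma]+O(|X|^3)$, and therefore
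\begin{equation}
\frac{df}{ds}=\gamma^2f+(1+\sqrt2)\gamma\kappa_1\,\Pi_6f^2+O(|f|^3).\label{drift}
\end{equation}
To leading order, the direction $f/|f|$ climbs the gradient of
$w(f)=\langle f^3\rangle$ on the unit sphere of $\Hs$. Up to a constant, $w$ is the
bond-order invariant $w_6$ of Ref.~\cite{SNR}.

Identifying the largest value of $w$ would not settle where this motion leads, since a
local maximum could trap it. We now exclude that possibility. Let $Y_j$ be the unit
harmonic proportional to $P_6^j(\cos\vartheta)\cos j\varphi$, with $Y_0$ positive at
the pole. By an icosahedral harmonic we mean a rotated positive multiple of
$Y_0+\sqrt{14/11}\,Y_5$. It has $w>0$, and it has nondegenerate maxima at the twelve
vertices of an icosahedron.

\medskip
\noindent\textbf{Result 3.} \emph{At every critical point of $w$ on the unit sphere of
$\Hs$, other than the icosahedral harmonics, the second variation of $w$ is strictly
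positive in some direction. Consequently, gradient ascent of $w$ converges to an
icosahedral harmonic from almost every starting point.}
\medskip

Let $M_f$ be the symmetric operator $f'\mapsto\Pi_6(ff')$ on $\Hs$, multiplied by a
fixed positive constant, and let $t_k=\operatorname{tr}M_f^k$. By homogeneity we may
drop the condition $|f|=1$. A critical point satisfies $M_ff=\lambda f$. Its second
variation is nonpositive exactly when the eigenvalues of $M_f$ orthogonal to $f$ are
at most $\lambda/2$. Infinitesimal rotations of $f$ are eigenvectors with eigenvalue
$\lambda/2$.

The matrix elements of $M_f$ are $3j$ symbols. We fix the constant so that, in the
usual complex basis, $M_{Y_0}$ is diagonal with entries $40,20,-22,-43,-8,55,-22$ for
$|j|=0,\dots,6$. Then $M_{Y_6}$ couples $j$ to $j-6$, with squared elements
$242,847,1540,1848,1540,847,242$ for $j=0,\dots,6$. For all $f$ we have $t_1=0$ and
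$t_2=14212|f|^2$. We need three critical points, listed with multiplicities in
brackets:
\[
\begin{array}{c|c|l}
f&\lambda&\text{other eigenvalues}\\\hline
\frac15(Y_0+\sqrt{14/11}\,Y_5)&22&11\,[3],\ -3\,[5],\ -10\,[4]\\
Y_0&40&20\,[2],\ 55\,[2],\ -8\,[2],\ -22\,[4],\ -43\,[2]\\
-Y_0+\sqrt{42/11}\,Y_6&44&22\,[3],\ 92\,[2],\ 127,\ -41,\ -62\,[3],\ -97\,[2]
\end{array}
\]
The last row follows by diagonalizing $2\times2$ blocks. In the first row, the block
spanned by $Y_0$ and $Y_5$ has eigenvalues $22$ and $-3$. The space $\Hs$ splits into
icosahedral representations of dimensions $1,3,4,5$, and $t_1=0$, $t_2=1292$ fix the
rest. The values of $(t_2,t_4,t_5)$ for the three rows are
\[
(1292,\ 318584,\ 5235570),\quad(14212,\ 28964068,\ 800671800),\quad
(68476,\ 632087428,\ 26361441780).
\]

The rotational invariants of $\Hs$ are those of a binary form of degree 12. In degrees
$3,4,5$ they form spaces of dimensions $1,3,3$. Indeed, by Hermite reciprocity these
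are the numbers of invariants of degree 12 of the binary cubic, quartic and quintic
\cite{GY}. This gives three relations. Write $x=t_2/1292$ and $\ell=\lambda/22$. In
degree three, $t_3$ is proportional to $\langle fM_ff\rangle$, so at any critical
point
\begin{equation}
t_3=10506\,\ell x.\label{t3}
\end{equation}
In degree five, put $f_2=M_ff$ and consider $\operatorname{tr}(M_f^3M_{f_2})$,
$t_2\langle ff_2\rangle$ and $\langle f_2M_ff_2\rangle$. At a critical point these are
fixed multiples of $\ell t_4$, $\ell x^2$ and $\ell^3x$. Their values on the three rows
are linearly independent, so they form a basis. Expanding $t_5$ in this basis gives, at
any critical point,
\begin{equation}
382\,t_5=\ell\,(53735\,t_4-9905632800\,x^2-5213490700\,\ell^2x).\label{t5}
\end{equation}
In degree four, $t_4$, $x^2$ and $|f_2|^2$ form a basis, as their values at the
icosahedral harmonic, $Y_0$ and $Y_6$ show. At $Y_6$ we have $x=11$,
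$|f_2|^2=484$ and $t_4=19654756$. The invariant $|\Pi_8f^2|^2$ vanishes at the
icosahedral harmonic, because there is no icosahedral harmonic of degree 8. Its values
at $Y_0$ and $Y_6$ are in the ratio $70^2:11^2$, which is the squared ratio of
$\left(\begin{smallmatrix}6&6&8\\0&0&0\end{smallmatrix}\right)$ to
$\left(\begin{smallmatrix}6&6&8\\6&-6&0\end{smallmatrix}\right)$. These data determine
it up to a positive factor. At any critical point they give
\begin{equation}
109\,t_4-15879972\,x^2-18845684\,\ell^2x=c\,|\Pi_8f^2|^2\ge0.\label{t4}
\end{equation}

Now let $f$ be a critical point with nonpositive second variation. Then $\lambda>0$,
since otherwise $t_1=0$ would force $M_f=0$. Scale $f$ so that $\lambda=22$. The second
row shows that $f$ is not axisymmetric, so it has three independent rotation modes with
eigenvalue 11. Call the remaining nine eigenvalues $\xi_i$; they satisfy $\xi_i\le11$.
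Put $y=x-1>-1$, and let $\Delta t_k$ be the difference between $t_k$ and its value in
the first row. Thus $\Delta t_2=1292y$ and $\Delta t_3=10506y$. The polynomial
\[
Z(\xi)=(\xi+3)^2(\xi+10)^2=\xi^4+26\xi^3+229\xi^2+780\xi+900
\]
vanishes on the nine corresponding eigenvalues of the first row. Therefore
\begin{align*}
\Sigma_0&\equiv\sum_iZ(\xi_i)=\Delta t_4+569024\,y\ \ge0,\\
\Sigma_1&\equiv\sum_i\xi_iZ(\xi_i)=\Delta t_5+26\,\Delta t_4+3413634\,y\ \le11\,\Sigma_0 .
\end{align*}
Eliminating $\Delta t_5$ with (\ref{t5}), the last inequality becomes
\[
59465\,\Sigma_0\le59948799120\,y+9905632800\,y^2 .
\]
The right-hand side is negative for $-1<y<0$, so $y\ge0$. Combining this with the
lower bound on $\Delta t_4$ from (\ref{t4}), and rounding outward, we find
\[
1033295\,y+145687\,y^2\le\Sigma_0\le1008136\,y+166580\,y^2 .
\]
Hence $y=0$ or $y>1.2$. But
\[
0\le\sum_i(11-\xi_i)(\xi_i+10)^2=3430-22134\,y
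\]
gives $y<0.16$. So $y=0$, then $\Delta t_4=0$, and (\ref{t4}) gives $\Pi_8f^2=0$.

It remains to identify $f$, which is a classical problem \cite{Gordan}. Let $B(z)$ be
the binary form of degree 12 associated with $f$. The condition $\Pi_8f^2=0$ says that
its fourth transvectant with itself vanishes:
\[
22BB''''-66B'B'''+45B''^2=0 .
\]
A root of multiplicity $j$ then satisfies $(j-1)(j-11)(j-12)=0$. As $f$ is real, the
roots come in antipodal pairs, so all are simple. A M\"obius map brings $B$ to the form
$z+O(z^3)$. In the resulting recursion, the coefficient of $z^j$ in $B$ is multiplied
by $22j(j-1)(j-2)(j-6)$. This forces $B=z+\alpha z^6-\alpha^2z^{11}/121$, and
$\alpha\ne0$ because there is no multiple root at infinity. This is Klein's icosahedral
form. Its M\"obius symmetry group fixes exactly one point of the hyperbolic ball. The
antipodal map normalizes the group, so this point is the center, and the group consists
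of rotations. Thus $f$ is an icosahedral harmonic.

Finally, every gradient trajectory of an analytic function on a compact manifold
converges \cite{Loj}. By the center-stable manifold theorem, the points that converge
to critical points with an unstable direction form a null set \cite{Shub}. This proves
Result 3.

In Eq.~(\ref{drift}) the drift toward the icosahedron competes with exponential growth,
and it need not finish while $f$ is small. It does finish when the $l=6$ mode is nearly
marginal. This happens around a weak spherical impurity just above the spinodal. For
$g=1$ and $\mu=-m^2$, take $\varpi$ to be the Lorentzian of half-width $\delta m/2$
centered at $k=1$, normalized on the shell. This is the spectrum of the onion droplet
\cite{BK}. It gives $\theta=\operatorname{erfc}(m\sqrt T)=1-mK_\mu*1$, so a constant $A$
solves Eq.~(\ref{amp}) when $mA=A^2-A^3+\chi$. For $\frac12\le A\le1$, Eq.~(\ref{Lam})
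shows that $\Lambda_6$ also exceeds $\Lambda_0$ and $\Lambda_1$. At $m=\Lambda_6(A)$ the
$l=6$ mode is then marginal and all others are damped. This range of $A$ covers every
impurity strength $\chi$ between $0.008$ and $0.41$.

\medskip
\noindent\textbf{Result 4.} \emph{Fix $A\in[\frac12,1]$ and $\sigma\ge0$. Let $g=1$,
$m=\Lambda_6(A)-\sigma\eta$, $\mu=-m^2$ and $\chi=mA-A^2+A^3$. Take the Lorentzian
$\varpi$ and $a_0=A+\eta\phi$, with $\phi\in H^2$. For almost every $\phi_6\in\Hs$ and
every $d>0$ there are $\tau>0$ and $X\in\Hs$, with $|X|>1/d$ and $X/|X|$ within $d$ of
an icosahedral harmonic, such that
\begin{equation}
U(\x,\tau/\eta)=Aj_0(r)+\eta\,j_6(r)X(\hat\x)+O(\eta^2)+o(1)\label{ico}
\end{equation}
uniformly in $\x$. Here $o(1)$ vanishes as $\nu\to0$ at fixed $\eta$.}
\medskip

Again it is enough to study Eq.~(\ref{amp}). Put $v=a-A$. Replace $\Lambda_6$ with $m$
and include the difference in the remainder, $\tilde R=R(v)+\sigma\eta\Pi_6v$. With
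$S=\sqrt{\zeta+m^2}$, the Laplace transform of the equation gives
\[
\hat v_l=\frac{1}{S-\Lambda_l}\Big(\frac{\eta\,\Pi_l\phi}{S+m}+\hat{\tilde R}_l\Big).
\]
For $l\ne6$ the kernel $e^{-m^2T}\Gamma_{\Lambda_l}$ is at most $cT^{-1/2}e^{-c'T}$,
uniformly in $l$. For $l=6$ the first term is $\eta\phi_6/\zeta$, and the kernel is
\[
K_\mu+m\operatorname{erfc}(-m\sqrt T)=2m+O(T^{-1/2}e^{-m^2T}).
\]
Write $\Pi_6v=-\eta X(\tau)$ with $\tau=\eta T$. As long as $\tau$ and $\|v\|/\eta$ stay
bounded, it follows that $(1-\Pi_6)v=O(\eta e^{-c'T}+\eta^2)$ and
\[
X(\tau)=-\phi_6+2m\int_0^\tau\big(\sigma X+\kappa_A\Pi_6X^2\big)\,d\tau'+O(\eta).
\]
By Gronwall's inequality, $X$ stays within $O(\eta)$ of the solution of the
corresponding differential equation, on any compact interval where that solution
exists. This also maintains the assumed bound on $v$. In the time variable
$d\varsigma=2m\kappa_A|X|\,d\tau$, the differential equation separates into
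\[
\frac{d\hat X}{d\varsigma}=\tfrac13\nabla w(\hat X),\qquad
\frac{d|X|}{d\varsigma}=\frac{\sigma}{\kappa_A}+w(\hat X)\,|X| ,
\]
where $\hat X=X/|X|$ and the gradient is taken on the sphere. These equations have a
solution with $|X|>0$ for all $\varsigma\ge0$, and each $\varsigma$ is reached at a
finite $\tau$. By Result 3, for almost every $\phi_6$ the direction $\hat X$ tends to an
icosahedral harmonic. Then $w(\hat X)$ tends to a positive limit and $|X|\to\infty$.
This proves Result 4.

In Ref.~\cite{GV} particles are identified with local maxima of the density. The first
off-center maximum of $j_0$ is a sphere of radius $r_1\simeq7.725$, and $j_6(r_1)>0$.
In each direction, the maximum of (\ref{ico}) near $r_1$ is
$Aj_0(r_1)+\eta j_6(r_1)X+O(\eta^2)+o(1)$. For small $d$, $\eta$ and $\nu$, chosen in
that order, there is therefore a particle near each of the twelve vertices of an
icosahedron of radius $r_1$, and one near the center.

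Equation (\ref{Lam}) also bears on the droplets of Barros and Klein. Without an impurity,
the onion $m=A-A^2$ meets the threshold $\Lambda_6=m$ at $A=2353/5120\simeq0.46$, before
its fold at $A=\frac12$. This is consistent with their numerical observation that the
onion gives way to an icosahedral droplet away from the spinodal \cite{BK}.

In conclusion, the symmetry of the precursors observed in Ref.~\cite{GV} can be derived
from the equation of motion. Resonant triads make $l=6$ the most amplified deformation of
a density peak. In the weak-crystallization limit the peak then follows a universal
family of solutions, whose leading angular dynamics has the icosahedron as its only
attractor. These results are asymptotic, and they concern a single nearly isotropic peak
without thermal noise. Convergence to the icosahedron is proved for the impurity problem.
For a free precursor in the spinodal region we have proved the selection of $l=6$ and the
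direction of the drift, but not that the drift is completed. The interaction between
precursors and the later nucleation of the bcc crystal are not treated here.

\end{document}
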